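\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{cite}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cco}{\overline{\operatorname{co}}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\let\epsilon\varepsilon

\begin{document}

\title{Residual attainment and strong minima\\ in nonseparable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\ell_\infty$ has equivalent norms, arbitrarily close to the usual one, whose norm-attaining functionals form a residual set although every slice of the unit ball has diameter $2$. Hence the Bourgain--Stegall theorem fails without separability, and not every Banach space is a dual differentiation space. We also identify the obstruction. Consider the following principle: if $f-x^*$ attains its minimum for residually many $x^*$ in an open set, then residually many of these minima are strong. It holds in $X\oplus H$ for every Hilbert space $H$ if and only if $X$ contains no separated slicing tree, and if and only if $X$ is a generic continuity space. The summand $H$ is superfluous when $X$ contains $c_0(\Gamma)$ or $\ell_2(\Gamma)$ with $|\Gamma|=\dens X^*$. The least density of a space in which the principle fails is the continuum.
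\end{abstract}

\section{Introduction}

Theorems of James type draw geometric information on a function from the sole fact that many of its linear perturbations have a minimizer. We start from the following result of P.~P\'erez-Aros and L.~Thibault \cite{PT}, which extends theorems of R.~C.~James \cite{James} and J.~Saint Raymond \cite{SR}.

\begin{theorem}\label{thm:PT}
Let $X$ be a complete locally convex space, $f:X\to\R\cup\{+\infty\}$ a proper function and $U\subseteq X^*$ a Mackey open set. If $f-x^*$ has a minimizer for each $x^*\in U$, then all the sublevel sets of these functions are relatively weakly compact.
\end{theorem}

As observed in \cite{PT}, the norm of a nonreflexive Banach space shows that a norm open set $U$ is not enough. Something survives in that case, however: for residually many $x^*\in U$ the minimum of $f-x^*$ is \emph{strong}, that is, the sublevel sets shrink to the minimizer (see W.~B.~Moors and S.~J.~White \cite[Section 5]{MW}). Since this conclusion is generic, it is natural to ask whether the hypothesis may be generic too. The model for such a statement is the theorem of J.~Bourgain and C.~Stegall (see \cite[Theorem 3.5.5]{Bourgin}).

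\begin{theorem}\label{thm:BS}
Let $C$ be a nonempty separable closed bounded convex subset of a Banach space $X$. If $C$ is not dentable, then the functionals which attain their supremum on $C$ form a set of first category in $X^*$.
\end{theorem}

The question whether separability can be dropped goes back to 1983 \cite[Problem 3.5.6]{Bourgin}. J.~R.~Giles, P.~S.~Kenderov, W.~B.~Moors and S.~D.~Sciffer \cite{GKMS} studied the spaces in which the version for functions holds, the \emph{dual differentiation spaces}. They also studied the subclass of \emph{generic continuity spaces}, where the same is required of all minimal cuscos instead of subdifferentials. Both classes contain the spaces with the Radon--Nikod\'ym property and those with an equivalent weakly locally uniformly rotund norm. Further positive results are in \cite{KMS,KM04,GMZ,MT,JMR}. On the negative side, $\ell_\infty(\Gamma)$ is not a generic continuity space for $\Gamma$ uncountable \cite{GKMS}, and neither is $\ell_\infty$ \cite{MG}. These results concern general set-valued mappings. To our knowledge, no counterexample given by a convex function has been published.

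We answer the question in the negative, already for an equivalent norm on $\ell_\infty$ (Theorem \ref{thm:linfty}). We then show that there is only one obstruction, a tree of sets which we call a separated slicing tree. It characterizes the failure of dual differentiation in every space with a suitable large biorthogonal system (Theorem \ref{thm:char}), and in an arbitrary space up to a Hilbert summand (Corollary \ref{cor:stable}). In this sense the two classes of \cite{GKMS} coincide. As a consequence, residual attainment does yield strong minima in all spaces of density less than the continuum.

Three earlier ideas enter the proofs. A slicing tree is a strategy in a version, played with slices, of the fragmenting game of Kenderov and Moors \cite{KM99}; a related criterion for generic continuity is in \cite{MG}. The sets forming our tree in $\ell_\infty$ come from the classical proof that this space has no Kadec norm (see \cite[Theorem II.7.10]{DGZ}). Biorthogonal systems were used to create strongly exposed points in \cite{Sch,GT}. The new point here is to use them, at infinitely many scales, to expose \emph{sets of large diameter}, so that a generic functional is forced to follow a single branch of the tree.

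\section{Notation and preliminaries}

From now on $X$ is a real Banach space, regarded as a subspace of $X^{**}$. We write $B_X$ for its closed unit ball, $\dens X$ for its density character and $\mathfrak c$ for the cardinality of the continuum. Unless otherwise stated, topological terms refer to the norm. For a nonempty bounded set $A\subseteq X$ we put
$$
\sigma_A(x^*):=\sup_{x\in A}\langle x^*,x\rangle,\qquad \iota_A(x^*):=\inf_{x\in A}\langle x^*,x\rangle .
$$
Both functions are Lipschitz on $X^*$. The set of functionals which attain their supremum on $A$ is denoted by $\NA(A)$. A \emph{slice} of $A$ is a nonempty set of the form $\{x\in A:\langle x^*,x\rangle>\alpha\}$, with $x^*\in X^*$ and $\alpha\in\R$. The set $A$ is \emph{dentable} if it has slices of arbitrarily small diameter. The following observation will turn sets into unit balls.

\begin{lemma}\label{lem:sym}
Let $C_0,\dots,C_k$ be nonempty bounded subsets of $X$ such that each $\NA(C_i)$ is residual. Put $D:=C_0+\dots+C_k$ and $B:=\cco(D\cup -D)$. Then $\NA(B)$ is residual, and every slice of $B$ contains a translate of $L$ or of $-L$ for some slice $L$ of $C_0$.
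\end{lemma}
\begin{proof}
We have $\NA(D)\supseteq\bigcap_i\NA(C_i)$. Since $\sigma_B(x^*)=\max\{\sigma_D(x^*),\sigma_D(-x^*)\}$, we also have $\NA(B)\supseteq\NA(D)\cap(-\NA(D))$. An open half-space which meets $B$ contains a point $\pm(c_0+\dots+c_k)$ with $c_i\in C_i$. It remains to fix $c_1,\dots,c_k$ and let $c_0$ vary.
\end{proof}

The conjugate of a proper function $f:X\to\R\cup\{+\infty\}$ is $f^*(x^*):=\sup_{x\in X}(\langle x^*,x\rangle-f(x))$. We say that $f$ has a \emph{strong minimum} if it attains its infimum and the diameter of $\{x\in X: f(x)\le\inf f+\gamma\}$ tends to $0$ as $\gamma\downarrow0$. Subdifferentials of convex functions on $X^*$ are taken in $X^{**}$. Note that
\begin{equation}\label{eq:argmin}
x\text{ minimizes } f-x^*\ \Longrightarrow\ x\in\partial f^*(x^*).
\end{equation}

A \emph{weak$^*$ cusco} from a topological space $M$ into $X^{**}$ is a weak$^*$ upper semicontinuous mapping $\Phi$ with nonempty convex weak$^*$ compact values. It is \emph{minimal} if its graph contains the graph of no other weak$^*$ cusco on $M$. We use the standard fact (see \cite{GKMS,MG}) that a weak$^*$ cusco is minimal if and only if it has the following property.
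\begin{enumerate}[label=(M)]
\item Whenever $V\subseteq M$ is open and $\Phi(V)$ meets a weak$^*$ open half-space $W$, there is a nonempty open set $V'\subseteq V$ with $\Phi(V')\subseteq W$.
\end{enumerate}
We call $\Phi$ \emph{norm continuous} at $t$ if it is single-valued and norm upper semicontinuous there, that is, if $t$ has neighborhoods $V$ with $\diam\Phi(V)$ arbitrarily small.

If $\varphi$ is a continuous convex function on an open convex subset of $X^*$, then $\partial\varphi$ is a minimal weak$^*$ cusco. Its points of norm continuity are the points of Fr\'echet differentiability of $\varphi$, and they form a $G_\delta$ set (see \cite{Phelps}). We end with the two classes of \cite{GKMS}.

\begin{definition}
The space $X$ is a \emph{dual differentiation space} if every continuous convex function $\varphi$ on a nonempty open convex set $U\subseteq X^*$, such that $\{x^*\in U:\partial\varphi(x^*)\cap X\ne\emptyset\}$ is residual in $U$, is Fr\'echet differentiable on a dense subset of $U$.

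It is a \emph{generic continuity space} if every minimal weak$^*$ cusco $\Phi$ from a complete metric space $M$ into $X^{**}$, such that $\{t\in M:\Phi(t)\cap X\neq\emptyset\}$ is residual, is norm continuous on a residual subset of $M$.
\end{definition}

\section{Main results}

Both the counterexample in $\ell_\infty$ and the characterization come from one construction, Theorem \ref{thm:basic}. It has two ingredients, which we now define.

By a \emph{tree} we mean a nonempty set $S$ of finite sequences, called nodes, which is closed under taking initial segments. Its root is the empty sequence $\emptyset$. The \emph{children} of a node are its extensions in $S$ by one term. A \emph{branch} is an infinite sequence $b$ all of whose finite initial segments $b|n$ belong to $S$.

\begin{definition}\label{def:tree}
A \emph{slicing tree} in $X$ is a family $(A_s)_{s\in S}$ of nonempty bounded subsets of $X$, indexed by a tree, such that
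\begin{enumerate}[label={(\roman*)}]
\item $A_{s'}\subseteq A_s$ whenever $s'$ is a child of $s$;
\item every slice of $A_s$ contains $A_{s'}$ for some child $s'$ of $s$;
\item $\bigcap_n A_{b|n}\neq\emptyset$ for every branch $b$.
\end{enumerate}
It is \emph{separated} if $\inf_{s\in S}\diam A_s>0$.

Given an infinite cardinal $\kappa$, a \emph{marking of size $\kappa$} is a biorthogonal system $(e_i,e_i^*)_{i\in I}$ in $X\times X^*$ with $\|e_i\|\le1$ and $\sup_i\|e_i^*\|<\infty$, together with a partition of $I$ into sets $I_1,I_2,\dots$ of cardinality $\kappa$, such that
\begin{equation}\label{eq:marking}
\lim_{n\to\infty}\ \sup_{i\in I_n}|\langle x^*,e_i\rangle|=0\quad\text{for every }x^*\in X^*.
\end{equation}
\end{definition}

A slicing tree in a subspace of $X$ is a slicing tree in $X$. If $X$ contains an isomorphic copy of $c_0(\Gamma)$ or of $\ell_p(\Gamma)$, with $1<p<\infty$ and $\Gamma$ infinite, then $X$ has a marking of size $|\Gamma|$: take the rescaled unit vectors and Hahn--Banach extensions of their coordinate functionals.

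\begin{theorem}\label{thm:basic}
Let $(A_s)_{s\in S}$ be a slicing tree in $X$, let $(e_i,e_i^*)_{i\in I}$ be a marking of size $\kappa$, and let $Z$ be the closed linear span of the vectors $e_i$. Assume one of the following conditions:
\begin{enumerate}[label={(H\arabic*)}]
\item $\kappa\geq\dens X^*$;
\item $\kappa\ge|S|$ and every $e_i^*$ vanishes on $A_\emptyset$.
\end{enumerate}
Then for every $\eta>0$ there is a closed set $C\subseteq X$ such that
\begin{enumerate}[label={(\alph*)}]
\item $A_\emptyset\subseteq C\subseteq\overline{A_\emptyset+\eta B_Z}$;
\item every slice of $C$ contains a translate of some $A_s$;
\item $\NA(C)$ is residual in $X^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\theta_n:=\eta2^{-n}$ and fix a dense set $\Delta\subseteq X^*$ of cardinality $\dens X^*$.

\textbf{Step 1: construction.} We define sets of \emph{labels} $J_0=\{o\}$, where $o\notin I$, and $J_n\subseteq I_n$ for $n\geq1$. The labels in $J_n$ are said to be of \emph{generation} $n$. Each label $j$ will carry a node $s(j)\in S$ and a vector $z_j\in Z$. We start with $s(o):=\emptyset$ and $z_o:=0$. Each $j\in J_n$ with $n\ge1$ will have a \emph{parent} $p(j)\in J_0\cup\dots\cup J_{n-1}$ such that
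$$
s(j)\text{ is a child of }s(p(j))\qquad\text{and}\qquad z_j=z_{p(j)}+\theta_ne_j .
$$
We write
$$
D_j:=A_{s(j)}+z_j,\qquad E_n:=\bigcup\{D_j: j\in J_0\cup\dots\cup J_n\}.
$$
Generation $n\geq 1$ will satisfy the following requirement.
\begin{enumerate}[label=(P$_n$)]
\item For every $x^*\in\Delta$ and every rational $r>0$ there is $j\in J_n$ such that the functional $u:=x^*+re_j^*$ satisfies
$$
\langle u,y\rangle\geq\sigma_{E_{n-1}}(u)-r\theta_n/4\quad\text{for all }y\in A_{s(j)}+z_{p(j)}.
$$
\end{enumerate}

Suppose that the generations before $n$ have been defined. Call a pair $(p,s')$ \emph{admissible} if $p\in J_0\cup\dots\cup J_{n-1}$ and $s'$ is a child of $s(p)$. For such a pair, $A_{s'}+z_p\subseteq D_p\subseteq E_{n-1}$. Given $u\in X^*$ and $\delta>0$, some $D_p$ contains a point at which $u$ exceeds $\sigma_{E_{n-1}}(u)-\delta$. So by Definition \ref{def:tree}(ii) there is an admissible pair $(p,s')$ with
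\begin{equation}\label{eq:adm}
\langle u,y\rangle>\sigma_{E_{n-1}}(u)-\delta\quad\text{for all }y\in A_{s'}+z_p .
\end{equation}

Under (H1), assign distinct labels $j\in I_n$ to the pairs $(x^*,r)$, where $x^*\in\Delta$ and $r>0$ is rational. Let $J_n$ be the set of these labels. For the label $j$ of $(x^*,r)$, let $(p(j),s(j))$ be a pair given by \eqref{eq:adm} for $u=x^*+re_j^*$ and $\delta=r\theta_n/4$. Then (P$_n$) holds.

Under (H2) there are at most $\kappa$ admissible pairs, and we list all of them as $(p(j),s(j))$, $j\in J_n\subseteq I_n$. For $j\in J_n$ the functional $e_j^*$ vanishes on $A_\emptyset$ and on the vectors $z_p$ of earlier generations, hence on $E_{n-1}$. Therefore (P$_n$) follows from \eqref{eq:adm} applied to $u=x^*$ and $\delta=r\theta_n/4$.

Let $C$ be the closure of $\bigcup_nE_n$. We call $k,p(k),p(p(k)),\dots,o$ the \emph{ancestors} of the label $k$, and we say that $k$ is a \emph{descendant} of each of them. The ancestors of $k$ belong to distinct generations, so $\|z_k\|\le\eta$. Together with $D_o=A_\emptyset$, this gives (a). A slice of $C$ meets some $D_k$, so (b) follows from Definition \ref{def:tree}(ii).

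\textbf{Step 2: densely many functionals isolate a label.} For $j\in J_n$ with $n\ge1$, let $E_j^+$ be the union of the sets $D_k$ over the descendants $k$ of $j$. Let $E_j^-$ be the union of the sets $D_k$ over all the other labels. The set
$$
O_j:=\big\{u\in X^*:\ \iota_{E_j^+}(u)>\sigma_{E_j^-}(u)\ \text{ and }\ \iota_{E_j^+}(u)>\sigma_C(u)-\theta_n\big\}
$$
is open. We claim that $G_m:=\bigcup_{n\ge m}\bigcup_{j\in J_n}O_j$ is dense for every $m\geq1$.

Fix $x^*\in\Delta$ and a rational $r\in\,]0,1]$. By \eqref{eq:marking} there is $n\geq m$ such that $|\langle x^*,e_i\rangle|\le r/8$ for all $i\in\bigcup_{l\geq n}I_l$. Take $j$ and $u=x^*+re_j^*$ from (P$_n$), and put
$$
\sigma:=\sigma_{E_{n-1}}(u),\qquad a:=r\theta_n .
$$
Let $k$ be any label, and let $q$ be its ancestor of largest generation less than $n$. Every point of $D_k$ can be written as $y+w$ with
$$
y\in A_{s(k)}+z_q\subseteq D_q\subseteq E_{n-1},\qquad w:=z_k-z_q .
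$$
In particular $\langle u,y\rangle\le\sigma$. The vector $w$ is the sum of the terms $\theta_le_i$ over the ancestors $i\in J_l$ of $k$ with $l\geq n$. Hence
$$
|\langle x^*,w\rangle|\le\frac r8\sum_{l\geq n}\theta_l=\frac a4 .
$$
If $k$ is not a descendant of $j$, then $\langle e_j^*,w\rangle=0$. If it is, then $\langle e_j^*,w\rangle=\theta_n$; moreover $q=p(j)$ and $A_{s(k)}\subseteq A_{s(j)}$, so that $\langle u,y\rangle\geq\sigma-a/4$ by (P$_n$). We obtain
$$
\sigma_{E_j^-}(u)\le\sigma+\frac a4,\qquad \iota_{E_j^+}(u)\geq\sigma+\frac a2,\qquad \sigma_C(u)\le\sigma+\frac{5a}4 .
$$
Since $3a/4<\theta_n$, it follows that $u\in O_j$. As $\|u-x^*\|\le r\sup_i\|e_i^*\|$, the claim is proved.

\textbf{Step 3: attainment.} Let $u$ belong to the residual set $\bigcap_mG_m$. Suppose that $u\in O_j\cap O_k$, where neither of $j,k$ is a descendant of the other. Then $D_j\subseteq E_j^+\cap E_k^-$ and $D_k\subseteq E_k^+\cap E_j^-$, which gives the contradiction
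$$
\iota_{D_j}(u)>\sigma_{D_k}(u)\geq\iota_{D_k}(u)>\sigma_{D_j}(u).
$$
Thus the labels $j$ with $u\in O_j$ form a sequence $j_1,j_2,\dots$ of generations $n_1<n_2<\cdots$, each being a descendant of the preceding one. The nodes $s(j_l)$ have increasing lengths and lie on one branch of $S$. By Definition \ref{def:tree}(iii) there is a point $x\in\bigcap_lA_{s(j_l)}$. Since $\|z_{j_{l'}}-z_{j_l}\|\le\theta_{n_l}$ for $l'\geq l$, the vectors $z_{j_l}$ converge to some $z$. Finally, $x+z_{j_l}\in D_{j_l}$ and $u\in O_{j_l}$, so
$$
\langle u,x+z_{j_l}\rangle>\sigma_C(u)-\theta_{n_l}.
$$
In the limit we get $x+z\in C$ and $\langle u,x+z\rangle=\sigma_C(u)$. This proves (c).
\end{proof}

The next lemma supplies both ingredients in $\ell_\infty$.

\begin{lemma}\label{lem:linfty}
The space $\ell_\infty$ has a marking of size $\mathfrak c$. It also contains a slicing tree $(A_s)_{s\in S}$ with $|S|=\mathfrak c$, $A_\emptyset=B_{\ell_\infty}$ and $\diam A_s=2$ for all $s\in S$.
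\end{lemma}
\begin{proof}
For $x^*\in\ell_\infty^*$ and $N\subseteq\N$, let $|x^*|(N)$ be the norm of the restriction of $x^*$ to the sequences supported in $N$. If $N_1,N_2,\dots$ are pairwise disjoint, then $\sum_n|x^*|(N_n)\le\|x^*\|$, and so
\begin{equation}\label{eq:small}
|x^*|(N_n)\to0 .
\end{equation}

Split $\N$ into infinite sets $N_1,N_2,\dots$. Let $I_n$ be a family of $\mathfrak c$ infinite subsets of $N_n$ with pairwise finite intersections. For $i\in I_n$, let $e_i$ be the characteristic function of $i$, and let $e_i^*$ be the limit along a free ultrafilter containing $i$. This is a normalized biorthogonal system, and \eqref{eq:small} gives \eqref{eq:marking}.

For $a\in B_{\ell_\infty}$ and an infinite set $N\subseteq\N$ put
$$
A(a,N):=\{x\in B_{\ell_\infty}: x(k)=a(k)\text{ for all }k\notin N\}.
$$
There are $\mathfrak c$ such sets. Each has diameter $2$ and is compact for pointwise convergence. Let $S$ be the tree of all finite nonincreasing sequences of these sets. Let $A_s$ be the last term of $s$, and let $A_\emptyset:=A(0,\N)=B_{\ell_\infty}$. Condition (i) of Definition \ref{def:tree} is clear, and (iii) follows from compactness.

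To check (ii), let $a'\in A(a,N)$ satisfy $\langle x^*,a'\rangle>\alpha$. By \eqref{eq:small} there is an infinite set $N'\subseteq N$ with $2|x^*|(N')<\langle x^*,a'\rangle-\alpha$. Then $A(a',N')\subseteq\{x\in A(a,N):\langle x^*,x\rangle>\alpha\}$.
\end{proof}

For the usual norm of $\ell_\infty$, the norm-attaining functionals form a set of first category \cite{KMS}. We now show that an arbitrarily small change of the norm makes this set residual, while the slices keep the largest possible diameter.

\begin{theorem}\label{thm:linfty}
For every $\epsilon>0$ there is an equivalent norm on $\ell_\infty$ whose closed unit ball $B$ satisfies $B_{\ell_\infty}\subseteq B\subseteq(1+\epsilon)B_{\ell_\infty}$ and has the following properties:
\begin{enumerate}[label={(\alph*)}]
\item the set $\NA(B)$ of norm-attaining functionals is residual in $\ell_\infty^*$;
\item every slice of $B$ has diameter $2$ in the new norm.
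\end{enumerate}
In particular, Theorem \ref{thm:BS} fails for nonseparable sets, and $\ell_\infty$ is not a dual differentiation space.
\end{theorem}
\begin{proof}
Splitting $\N$ into three infinite sets, write $\ell_\infty=X_0\oplus_\infty X_1\oplus_\infty X_2$, where each $X_k$ is isometric to $\ell_\infty$. For $(k,l)=(0,1),(1,2),(2,1)$, place the slicing tree of Lemma \ref{lem:linfty} in $X_k$ and its marking in $X_l$. Extend the functionals of the marking by zero on the other two summands. Then (H2) holds. Theorem \ref{thm:basic} with $\eta=\epsilon/2$ gives sets $C_k$ such that $\NA(C_k)$ is residual in $\ell_\infty^*$ and
$$
B_{X_k}\subseteq C_k\subseteq B_{X_k}+\tfrac\epsilon2B_{X_l}.
$$
Put $D:=C_0+C_1+C_2$ and $B:=\cco(D\cup-D)$. Then
$$
B_{\ell_\infty}\subseteq B\subseteq B_{X_0}+(1+\epsilon)B_{X_1}+(1+\epsilon)B_{X_2}.
$$
So $B$ is the unit ball of an equivalent norm, and this norm agrees with the usual one on $X_0$. Lemma \ref{lem:sym} gives (a). By the same lemma and Theorem \ref{thm:basic}(b), every slice of $B$ contains a translate of a subset of $X_0$ of diameter $2$. This proves (b).

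By (a), the new dual norm $\sigma_B$ has a subgradient in $\ell_\infty$ at each point of a residual set. By (b) and \v{S}mulyan's criterion \cite[Theorem I.1.4]{DGZ}, it is nowhere Fr\'echet differentiable.
\end{proof}

We turn to the converse direction. The following lemma extracts a tree from any failure of generic continuity. Arguments of this kind are familiar from \cite{MG,KM99}.

\begin{lemma}\label{lem:GC}
If $X$ is not a generic continuity space, then it contains a separated slicing tree.
\end{lemma}
\begin{proof}
Let $\Phi$ be a minimal weak$^*$ cusco from a complete metric space $M$ into $X^{**}$ whose points of norm continuity do not form a residual set. Assume that $F(t):=\Phi(t)\cap X$ is nonempty for all $t$ in a dense $G_\delta$ set $G$. For some $\epsilon>0$, the union of the open sets $V$ with $\diam\Phi(V)<\epsilon$ is not dense. So there is a nonempty open set $V_0$ such that $\diam\Phi(V)\geq\epsilon$ for every nonempty open $V\subseteq V_0$.

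Let $V\subseteq M$ be open and let $Q\subseteq X^{**}$ be convex and weak$^*$ closed. By (M) and the separation theorem,
\begin{equation}\label{eq:hull}
\{t\in V:\Phi(t)\cap Q\ne\emptyset\}\text{ is dense in }V\ \Longrightarrow\ \Phi(V)\subseteq Q .
\end{equation}
By Baire's theorem and \eqref{eq:hull} for the balls $Q=nB_{X^{**}}$, we may shrink $V_0$ so that $\Phi(V_0)$ is bounded. Taking for $Q$ the weak$^*$ closed convex hull of $F(V\cap G)$, we also get
$$
\diam F(V\cap G)\geq\epsilon\quad\text{for every nonempty open }V\subseteq V_0 .
$$

Give $G$ a complete compatible metric. We define a tree $S$ and nonempty relatively open sets $G_s\subseteq G$, and we put $A_s:=F(G_s)$. Start with $G_\emptyset:=V_0\cap G$. Suppose that $G_s=V\cap G$ is given, with $V\subseteq V_0$ open. The node $s$ receives one child $s'$ for each pair $(x^*,\alpha)$ with $\alpha<\sigma_{A_s}(x^*)$. By (M) there is a nonempty open $V'\subseteq V$ such that $x^*>\alpha$ on $\Phi(V')$. We choose $G_{s'}$ so that its closure in $G$ lies in $V'\cap G$ and its diameter is at most $2^{-n}$, where $n$ is the length of $s'$.

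Conditions (i) and (ii) of Definition \ref{def:tree} hold, and $\diam A_s\ge\epsilon$ for all $s$. Along a branch $b$, the sets $G_{b|n}$ have a common point $t$ by completeness. Then $\emptyset\neq F(t)\subseteq\bigcap_nA_{b|n}$, which is (iii).
\end{proof}

We can now state the characterization.

\begin{theorem}\label{thm:char}
For a Banach space $X$ consider the following statements:
\begin{enumerate}[label={(\alph*)}]
\item $X$ contains no separated slicing tree;
\item $X$ is a generic continuity space;
\item $X$ is a dual differentiation space;
\item for every proper function $f:X\to\R\cup\{+\infty\}$ and every nonempty open set $U\subseteq X^*$, if $f-x^*$ attains its minimum for all $x^*$ in a residual subset of $U$, then $f-x^*$ has a strong minimum for all $x^*$ in a residual subset of $U$;
\item every equivalent norm on $X$ whose norm-attaining functionals form a residual set has a dentable unit ball.
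\end{enumerate}
Each of (a)--(d) implies the next statement. If $X$ has a marking of size $\dens X^*$, then all five are equivalent. This is the case when $X$ contains a copy of $c_0(\Gamma)$ or of $\ell_2(\Gamma)$ with $|\Gamma|=\dens X^*$.
\end{theorem}
\begin{proof}
The implication (a)$\Rightarrow$(b) is Lemma \ref{lem:GC}. For (b)$\Rightarrow$(c), apply the definition to $\partial\varphi$, whose domain is completely metrizable.

(c)$\Rightarrow$(d). Let $R$ be the residual set of those $x^*\in U$ for which $f-x^*$ attains its minimum. Then $f^*$ is finite on $R$. By Baire's theorem, every point of $U$ is the midpoint of two points of $R$. Hence the lower semicontinuous convex function $f^*$ is finite on $U$, and therefore continuous there. By \eqref{eq:argmin} and (c), applied on the open balls contained in $U$, it is Fr\'echet differentiable on a dense $G_\delta$ subset $R'$ of $U$.

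Let $x^*\in R\cap R'$ and let $x$ minimize $f-x^*$. By \eqref{eq:argmin}, $x$ is the derivative of $f^*$ at $x^*$. If $f(y)-\langle x^*,y\rangle\le-f^*(x^*)+\gamma$, then for every $h\in X^*$
$$
\langle h,y-x\rangle\le f^*(x^*+h)-f^*(x^*)-\langle h,x\rangle+\gamma .
$$
Taking the supremum over $\|h\|=\rho$ gives $\|y-x\|\le o(\rho)/\rho+\gamma/\rho$, where $o(\rho)$ does not depend on $y$ or $\gamma$. The choice $\rho=\sqrt\gamma$ shows that the minimum is strong.

(d)$\Rightarrow$(e). Apply (d), with $U=X^*$, to the function equal to $0$ on the unit ball and to $+\infty$ elsewhere.

Finally, assume that $X$ has a marking of size $\dens X^*$, so that (H1) holds, and that (a) fails. Theorem \ref{thm:basic} gives a bounded set $C_0$ such that $\NA(C_0)$ is residual and the diameters of its slices are bounded away from $0$.

Consider also the tree of all finite constant sequences $s=(x,\dots,x)$ with $x\in B_X$. The sets $A_\emptyset:=B_X$ and $A_s:=\{x\}$ form a slicing tree. So Theorem \ref{thm:basic} gives a bounded set $C_1\supseteq B_X$ with $\NA(C_1)$ residual. Put $D:=C_0+C_1$ and $B:=\cco(D\cup-D)$. Since $B\supseteq\frac12(D-D)\supseteq B_X$, the set $B$ is the unit ball of an equivalent norm. By Lemma \ref{lem:sym}, $\NA(B)$ is residual and $B$ is not dentable. Thus (e) fails.
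\end{proof}

A Hilbert summand always provides the required marking. This gives a characterization with no hypothesis on the space.

\begin{corollary}\label{cor:stable}
For every Banach space $X$ the following statements are equivalent:
\begin{enumerate}[label={(\roman*)}]
\item $X$ contains no separated slicing tree;
\item $X$ is a generic continuity space;
\item $X\oplus H$ is a dual differentiation space for every Hilbert space $H$;
\item statement (d) of Theorem \ref{thm:char} holds in $X\oplus H$ for every Hilbert space $H$;
\item statement (e) of Theorem \ref{thm:char} holds in $X\oplus H$ for every Hilbert space $H$.
\end{enumerate}
\end{corollary}
\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv)$\Rightarrow$(v) are contained in Theorem \ref{thm:char}.

Assume (ii). Every nonempty bounded subset of $H$ is dentable, so $H$ contains no separated slicing tree and is a generic continuity space. Let $\Phi$ be a minimal weak$^*$ cusco from a complete metric space into $X^{**}\oplus H$ whose values meet $X\oplus H$ on a residual set. Its projections into $X^{**}$ and into $H$ are weak$^*$ cuscos with property (M), hence minimal. Both are therefore norm continuous on a residual set, and so is $\Phi$. Thus $X\oplus H$ is a generic continuity space, and (iii) follows.

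Assume (v), and take $H=\ell_2(\Gamma)$ with $\Gamma$ infinite and $|\Gamma|\geq\dens X^*$. Then $\dens(X\oplus H)^*=|\Gamma|$. By Theorem \ref{thm:char}, $X\oplus H$ contains no separated slicing tree, and neither does its subspace $X$.
\end{proof}

We do not know whether the summand $H$ can be omitted for every $X$. The next corollary needs no summand and locates the smallest possible counterexample. Its proof adapts the dyadic construction of C.~Stegall \cite{Stegall}.

\begin{corollary}\label{cor:density}
A Banach space with no bounded biorthogonal system of cardinality $\mathfrak c$ satisfies all the statements of Theorem \ref{thm:char}. Consequently, the least density of a Banach space in which any one of these statements fails is exactly $\mathfrak c$.
\end{corollary}
\begin{proof}
Let $(A_s)$ be a slicing tree in $X$ with $\diam A_s\geq\epsilon>0$ for all $s$. We construct a bounded biorthogonal system of cardinality $\mathfrak c$, using two facts.

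First, for every node $s$ and every finite-dimensional subspace $L\subseteq X^{**}$, some $x\in A_s$ has distance greater than $\epsilon/4$ from $L$. Otherwise $A_s$ is covered by finitely many closed balls of $X^{**}$ of radius $\epsilon/3$. No set of the tree is contained in such a ball. So, by separation, each set of the tree has a child disjoint from a given one of these balls. After finitely many steps we reach a nonempty subset of $A_s$ which misses all of them, a contradiction.

Second, for every node $s$ there is $\xi_s\in X^{**}$ with the following property: if $\xi_s(x^*)=0$ and $\delta>0$, then $|x^*|<\delta$ on $A_{s'}$ for some child $s'$ of $s$. Indeed, take an extreme point $\xi_s$ of the weak$^*$ closed convex hull $Q$ of $A_s$. By Choquet's lemma (see \cite{FHHMZ}), every weak$^*$ neighborhood of $\xi_s$ contains a weak$^*$ open slice of $Q$, hence a slice of $A_s$.

We now choose nodes $s_\tau$ and functionals $x_\tau^*\in B_{X^*}$, for $\tau\in\{0,1\}^n$ and $n\geq1$, such that
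\begin{equation}\label{eq:dyadic}
x_\tau^*>\epsilon/4\ \text{ on }A_{s_\tau},\qquad |x_\tau^*|<1/n\ \text{ on }A_{s_{\tau'}}\ \text{ for all }\tau'\in\{0,1\}^n\setminus\{\tau\}.
\end{equation}
Let $s_\emptyset$ be the root. At stage $n$, begin with $s_\tau:=s_{\tau|(n-1)}$ and treat the indices $\tau\in\{0,1\}^n$ one after another. When $\tau$ is treated, let $L$ be the span of the points $\xi_{s_{\tau'}}$, $\tau'\ne\tau$, of the current nodes. Since $L$ is weak$^*$ closed, the first fact yields $x_\tau^*\in B_{X^*}$ which is annihilated by $L$ and exceeds $\epsilon/4$ at some point of $A_{s_\tau}$. By Definition \ref{def:tree}(ii) and the second fact, we can replace each current node by one of its children so that \eqref{eq:dyadic} holds for this $\tau$. Later replacements only shrink the sets, so they preserve \eqref{eq:dyadic}.

For $\beta\in\{0,1\}^\N$ the nodes $s_{\beta|n}$ determine a branch. Choose $x_\beta\in\bigcap_nA_{s_{\beta|n}}$ and a weak$^*$ cluster point $x_\beta^*$ of $(x^*_{\beta|n})_n$. By \eqref{eq:dyadic}, $\langle x_\beta^*,x_\beta\rangle\geq\epsilon/4$ and $\langle x_\beta^*,x_{\beta'}\rangle=0$ for $\beta'\neq\beta$. After rescaling, this is the required system.

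Such a system forces $\dens X\geq\mathfrak c$. Since $\dens\ell_\infty=\mathfrak c$, the last assertion follows from Theorem \ref{thm:linfty}.
\end{proof}

Copies of $\ell_\infty$ are not the only source of counterexamples. The following one lives in a space studied by R.~Haydon \cite{Haydon}, and its exceptional set is small in a stronger sense than category.

\begin{example}\label{ex:haydon}
{\rm
\emph{There is an Asplund space $X$ with an equivalent Kadec norm and a nondentable closed bounded convex set $C\subseteq X$ such that $X^*\setminus\NA(C)$ is $\sigma$-porous.}

Let $T$ be the set of all $\{0,1\}$-valued sequences of countable ordinal length, ordered by extension $\preceq$. Give it the coarsest topology in which the sets $\{v:v\preceq t\}$ are open and closed. Then $T$ is locally compact and scattered, so $X:=C_0(T)$ is Asplund and $X^*=\ell_1(T)$. Since each element of $T$ has only two immediate successors, $X$ has an equivalent Kadec norm \cite{Haydon}.

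Define $x_t\in X$ by $x_t(v):=1$ if $v\preceq t$, by $x_t(v):=2^{-n}$ if $v$ extends $t$ by a finite number $n$ of digits, and by $x_t(v):=0$ otherwise. Put $C:=\cco\{x_t:t\in T\}$. We have $x_t=\frac12(x_{t0}+x_{t1})$ and $\|x_t-x_{t0}\|=\|x_t-x_{t1}\|=\frac12$. Hence every slice of $C$ has diameter at least $\frac12$.

Write $T_t:=\{v: v\succeq t\}$. For $t$ of limit length, let $y_t\in\ell_\infty(T)$ be the characteristic function of $\{v:v\prec t\}$. It is the pointwise limit of $x_v$ as $v$ increases to $t$, so $\langle\mu,y_t\rangle\le\sigma_C(\mu)$ for all $\mu\in\ell_1(T)$. Let $P_k$ be the set of those $\mu$ for which some $t$ of limit length satisfies
$$
\langle\mu,y_t\rangle=\sigma_C(\mu)\qquad\text{and}\qquad|\mu|(T_t)>1/k .
$$

We first show that every $\mu\notin\NA(C)$ belongs to some $P_k$. Take distinct $t_n$ with $\langle\mu,x_{t_n}\rangle\to\sigma_C(\mu)$. Passing to a subsequence, we may assume that the characteristic functions of the countable sets $\{v:v\preceq t_n\}$ converge pointwise. The limit is the characteristic function of a nonempty countable chain which is closed under initial segments. This chain has no largest element $t$, since otherwise $t_n=t$ for large $n$. So the limit is some $y_t$. Each $v$ is a finite extension of only finitely many $t_n$, so $x_{t_n}\to y_t$ pointwise as well, and $\langle\mu,y_t\rangle=\sigma_C(\mu)$. As $x_t-y_t$ is supported in $T_t$ and $x_t$ is not a maximizer, we get $|\mu|(T_t)>0$.

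It remains to see that $P_k$ is porous. Let $\mu\in\ell_1(T)$ and $0<r<1/k$. Choose $t$ with $\langle\mu,x_t\rangle>\sigma_C(\mu)-r/6$, and $n$ with $2^{-n}\|\mu\|<r/6$. The point $x_t$ is the average of the points $x_v$ over the $2^n$ extensions $v$ of $t$ by $n$ digits, and the corresponding sets $T_v$ are disjoint. So one of these $v$ satisfies
$$
\langle\mu,x_v\rangle-|\mu|(T_v)>\sigma_C(\mu)-r/3 .
$$
In particular $|\mu|(T_v)<r/3$. Let $\|\nu-\mu-r\mathbf 1_{\{v\}}\|\le r/3$. Then $\sigma_C(\nu)\geq\langle\nu,x_v\rangle>\sigma_C(\mu)+r/3$. Consider any $t'$ of limit length. If $v\not\prec t'$, then $\langle\nu,y_{t'}\rangle\le\sigma_C(\mu)+r/3<\sigma_C(\nu)$. If $v\prec t'$, then $|\nu|(T_{t'})<2r/3<1/k$. Thus the ball of radius $r/3$ around $\mu+r\mathbf 1_{\{v\}}$ misses $P_k$.
}\hfill$\square$
\end{example}

By a theorem of S.~Troyanski, a space has an equivalent locally uniformly rotund norm if and only if it has both a strictly convex and a Kadec renorming (see \cite[IV.3.6]{DGZ}). Since $\ell_\infty$ has a strictly convex renorming, Theorem \ref{thm:linfty} and Example \ref{ex:haydon} show that neither of the two properties alone implies dual differentiation. For $\sigma$-Dedekind complete Banach lattices, which include the K\"othe function spaces, the picture is simpler.

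\begin{corollary}
No Banach space containing an isomorphic copy of $\ell_\infty$ is a dual differentiation space. For a $\sigma$-Dedekind complete Banach lattice, each of the statements (a)--(d) of Theorem \ref{thm:char} is equivalent to the order continuity of the norm.
\end{corollary}
\begin{proof}
Let $Y\subseteq X$ be isomorphic to $\ell_\infty$. By Theorem \ref{thm:linfty}, $Y$ contains a nondentable closed bounded convex set $B$ on which residually many elements of $Y^*$ attain their supremum. The restriction map $X^*\to Y^*$ is continuous and open, so $\NA(B)$ is residual in $X^*$. The function equal to $0$ on $B$ and to $+\infty$ elsewhere then violates (d). Hence (a)--(d) all fail.

A $\sigma$-Dedekind complete Banach lattice whose norm is not order continuous contains a copy of $\ell_\infty$ \cite[Propositions 1.a.7 and 1.a.8]{LT}. If the norm is order continuous, the lattice has an equivalent locally uniformly rotund norm \cite{DGL}, so it is a generic continuity space \cite{GKMS}. Then (a)--(d) hold by Corollary \ref{cor:stable} and Theorem \ref{thm:char}.
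\end{proof}

\end{document}
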